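\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\bk{{\mathbf k}}
\newcommand\T{{\mathcal T}}
\newcommand\R{{\mathbf R}}
\newcommand\Z{{\mathbf Z}}
\newcommand\OO{{\mathcal O}}
\newcommand\eps{\varepsilon}
\renewcommand\P{{\mathbf P}}
\renewcommand\phi{\varphi}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\val{val}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\Hit{Hit}
\DeclareMathOperator\rk{rk}

\title[Divisible convex sets over $p$-adic fields]{Divisible convex sets over $p$-adic fields: Segre's theorem and Hitchin components}
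\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We classify in this paper the strictly convex divisible sets with $C^1$ boundary in $\P_n(\bk)$, where $n\geq2$ and $\bk$ is a non-archimedean local field of odd residual characteristic. Guilloux \cite{guilloux} defined convex sets and their Hilbert distance over such fields and constructed hyperbolic discs. He then asked whether divisible convex sets and the Hitchin component have a $p$-adic theory, despite the lack of connectedness. Our results answer this question for the sets just mentioned.

These sets exist \emph{exactly in dimensions $2$, $3$ and $4$}. Their boundary is the graph of a function which is, at every scale, an anisotropic quadratic form modulo the uniformizer (theorems \ref{the:ovoid} and \ref{the:class}). The representations of a free group which divide such a set form an \emph{open and closed} subset of the space of all representations (theorem \ref{the:deform}). The boundary is either a quadric, or it is nowhere twice differentiable and the group is Zariski dense (theorem \ref{the:dicho}). The second case is the generic one, and each of Guilloux's discs deforms into it. We also classify Frenet curves and obtain Hitchin components for $\PGL(n+1,\bk)$ for every $n\geq 2$ (theorems \ref{the:frenet} and \ref{the:hitchin}). The role of surface groups is played by the torsion-free cocompact lattices of $\PGL(2,\bk)$, which are free.

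Everything rests on a theorem in which no group appears (theorem \ref{the:segre}). Segre \cite{segre} proved that an oval in the plane over a finite field of odd order is a conic, and Buchanan \cite{buchanan} proved the same for closed ovals in the complex plane. Over $\R$, any strictly convex closed $C^1$ curve is an oval. We show that the smooth ovals over $\bk$ are the graphs of the functions whose second divided differences have constant absolute value. We follow Segre's lemma of tangents, with the number of points replaced by Serre's invariant of compact $p$-adic manifolds \cite{serre}. This only gives information modulo $q-1$, where $q$ is the order of the residue field. The main step is a second congruence, which shows that all triple ratios are units. The passage to higher dimension is the analogue of the theorem of Barlotti \cite{barlotti} and Panella \cite{panella}.

The real models of our statements are due to Koszul \cite{koszul} for openness, to Choi and Goldman \cite{choigoldman} and Benoist \cite{benoist3} for closedness, to Benz\'ecri \cite{benzecri} and Benoist \cite{benoist0,benoist1} for the dichotomy, and to Labourie \cite{labourie} and Guichard \cite{guichard} for Frenet curves. Over $\R$ there are examples in all dimensions and no classification is known. Over $\mathbf C$, Zimmer \cite{zimmer} showed that only the ball occurs. Pozzetti, Sambarino and Wienhard \cite{psw} study Anosov representations over all local fields. They prove that hyperconvexity on triples of points is an open condition and implies a weak differentiability of the limit set; this is the closest earlier result to our openness statements. Guilloux's distance has been developed in other directions in \cite{fgw} and, over ordered fields, in \cite{flammparreau}.

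\tableofcontents

\section{Looking for the smooth ovals}\label{sec:ovals}

Throughout the paper, $q$ is odd and $V$ is a $\bk$-vector space of dimension $n+1\geq3$. We denote by $\OO$ the ring of integers and by $\pi$ a uniformizer, with $\val\pi=1$ and $|\pi|=q^{-1}$. We write $a\approx b$ for $|a-b|<|a|$.

Norms are ultrametric. A \emph{ball} is a closed ball whose radius is a non-zero value of the norm, and its \emph{children} are its maximal proper sub-balls. A \emph{similarity} multiplies distances by a positive constant. By compactness of balls, an isometric map from a finite-dimensional normed space to itself is onto, and a similarity from a ball of $\bk$ to $\bk$ has a ball as its image.

As usual over $\bk$, a function $f$ is $C^1$ if it is strictly differentiable: for each $a$, we have $f(x)-f(y)-df_a(x-y)=o(\|x-y\|)$ as $x,y\to a$. A $C^1$ hypersurface is locally the graph of such a function.

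\subsection{Smooth ovoids and their charts}

\begin{definition}
A \emph{smooth ovoid} is a non-empty compact set $\Lambda\subset\P(V)$ having at each point $x$ a \emph{tangent} hyperplane $\ell_x\ni x$ such that:
\begin{itemize}
\item[(O1)] $\ell_x$ meets $\Lambda$ only at $x$, and each line through $x$ not contained in $\ell_x$ meets $\Lambda$ in exactly one other point;
\item[(O2)] if $x_i\neq y_i$ tend to $x$ in $\Lambda$, every limit of the lines $(x_iy_i)$ lies in $\ell_x$.
\end{itemize}
For $n=2$ we speak of a \emph{smooth oval}.
\end{definition}

We also write $\ell_x$ for a linear form defining this hyperplane. A \emph{chart} is a decomposition $V=\bk\oplus W\oplus\bk$, with coordinates $(s,v,t)$, such that $\infty=[0:0:1]$ belongs to $\Lambda$ and $\ell_\infty=s$. By (O1), the rest of $\Lambda$ is the graph of a function $f:W\to\bk$, and we identify it with $W$. Compactness and (O2) at $\infty$ show that $f$ is continuous. Then (O2) at the other points says that $f$ is $C^1$. So the smooth ovoids are the non-empty compact $C^1$ hypersurfaces whose tangent hyperplanes satisfy (O1). We put
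$$\hat x=(1,x,f(x)),\qquad \ell_x(s,v,t)=t-sf(x)-df_x(v-sx),$$
$$\beta(x,y)=\ell_x(\hat y)=f(y)-f(x)-df_x(y-x).$$
By translating $W$ and subtracting an affine function from $f$, we may \emph{centre} the chart at any point of $W$. This point becomes $0$, and $f(0)=0$, $df_0=0$.

The \emph{triple ratio} of three distinct points of $\Lambda$ is
$$T(a,b,c)=\frac{\ell_a(b)\,\ell_b(c)\,\ell_c(a)}{\ell_b(a)\,\ell_c(b)\,\ell_a(c)}.$$
In a chart, $T_{xy}:=\beta(y,x)/\beta(x,y)$ is the triple ratio $T(\infty,y,x)$. When $W=\bk$, we use the divided differences
$$f[x,y]=\frac{f(x)-f(y)}{x-y},\qquad f[x,y,z]=\frac{f[x,y]-f[x,z]}{y-z},$$
with $f[x,x]=f'(x)$.

\begin{theorem}\label{the:segre}
All the triple ratios of a smooth oval are $\approx1$. In each chart there is a constant $c>0$ such that, for distinct $x,y,z$,
$$|f[x,y,z]|=c,\quad |f'(x)-f'(y)|=c|x-y|,\quad |\beta(x,y)|=c|x-y|^2.$$
\end{theorem}

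The proof occupies the rest of this section, in which $\Lambda$ is a smooth oval. The projection from $a\in\Lambda$, extended by $a\mapsto\ell_a$, is a homeomorphism from $\Lambda$ to the pencil of lines through $a$. It is a $C^1$ local diffeomorphism away from $a$. We know nothing of its regularity at $a$, and this is the main difficulty. In a chart, the projection from $x$ is
$$g_x(y)=f[x,y]-f'(x)=\frac{\beta(x,y)}{y-x},$$
and differentiation with respect to $y$ gives
\begin{equation}\label{eq:dlog}
\frac{dg_x}{g_x}=T_{xy}\,\frac{dy}{y-x}.
\end{equation}

\subsection{Serre's invariant and the lemma of tangents}

A ball of $\bk$ has $q$ children. So the number of balls in a partition of a compact open set $U\subset\bk$ is well defined modulo $q-1$; call it $\chi(U)$. A $C^1$ map with non-zero derivative is a similarity on small balls, so $\chi$ is invariant under $C^1$ diffeomorphisms. It therefore defines a finitely additive measure on the compact open subsets of $\Lambda$, with values in $\Z/(q-1)$. We put
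$$\sigma=3-\chi(\Lambda).$$
The group $A=\bk^*/\pi^{(q-1)\Z}(1+\pi\OO)$ is killed by $q-1$. Hence a locally constant function $h:U\to A$ has a multiplicative integral $\prod_Uh=\prod_{a\in A}a^{\chi(h^{-1}(a))}$.

Take three distinct points $a_1,a_2,a_3$ of $\Lambda$ as coordinate points, with indices modulo $3$. Their tangents are $\ell_i=x_{i+1}+t_ix_{i+2}$, with $t_i\neq0$, and their triple ratio is $T=(t_1t_2t_3)^{-1}$. Put $\tau_i=\val t_i$ and $\tau=\tau_1+\tau_2+\tau_3$. The projection from $a_i$ is $u_i=x_{i+1}/x_{i+2}$. It sends $a_i$, $a_{i+1}$, $a_{i+2}$ to $-t_i$, $\infty$, $0$, and $u_1u_2u_3=1$. So, for a large integer $R$,
$$U_i=\{\val u_{i+1}>R\}=\{\val u_{i+2}<-R-\tau_i\}$$
is a small neighbourhood of $a_i$ on which $u_i\approx-t_i$. We keep this notation for the next three lemmas.

\begin{lemma}\label{lem:tangents}
We have $(-T)^\sigma=(-1)^{\tau+1}$ in $A$.
\end{lemma}

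\begin{proof}
The set $U_i$ is a ball in the $C^1$ coordinate $u_{i+1}$. So the complement $\Lambda'$ of $U_1\cup U_2\cup U_3$ has $\chi(\Lambda')=-\sigma$. The map $u_i$ is a diffeomorphism from $\Lambda'$ to the complement of $u_i(U_i)$ in the annulus $\{-R-\tau_{i+1}\leq\val\leq R\}$. This annulus consists of $2R+1+\tau_{i+1}$ shells $\pi^j\OO^*$. A shell is a union of $q-1$ balls, so it has $\chi=0$. By Wilson's theorem, the integral of the identity over a shell is $-1$. Therefore $\chi(u_i(U_i))=\sigma$, and
$$\prod_{\Lambda'}u_i=(-1)^{1+\tau_{i+1}}(-t_i)^{-\sigma}.$$
The product of these three integrals is $1$, since $u_1u_2u_3=1$.
\end{proof}

\begin{lemma}\label{lem:odd}
The class $\sigma$ is odd.
\end{lemma}

\begin{proof}
The determinant of $\ell_1,\ell_2,\ell_3$ is $1+t_1t_2t_3$, and lemma \ref{lem:tangents} excludes $T=-1$. So no three tangents of $\Lambda$ are concurrent.

The projection $h=\ell_i/\ell_j$ from the point $\ell_i\cap\ell_j$ is then a local diffeomorphism from $\Lambda\setminus\{a_i,a_j\}$ to $\bk^*$. By (O1), its non-empty fibres have two points. So the preimage of a compact annulus, which is compact, has even $\chi$.

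Represent points by unit vectors, and let $V_i=\{x\in\Lambda:|\ell_i(x)|\leq\eps\}$. For small $\eps$, this is a small neighbourhood of $a_i$ on which $|\ell_j|$ is constant for $j\neq i$. Thus $\Lambda\setminus(V_i\cup V_j)$ is the preimage of an annulus, and $\chi(\Lambda)\equiv\chi(V_i)+\chi(V_j)\pmod2$. Summing over the three pairs shows that $\chi(\Lambda)$ is even.
\end{proof}

\subsection{Triple ratios are units}

Serre's invariant lives modulo $q-1$ because a Jacobian may be any power of $q$. In \eqref{eq:dlog}, the Jacobian is the absolute value of a triple ratio. So a congruence on the valuations of the triple ratios provides a finer measure, which in turn gives a stronger congruence.

\begin{lemma}\label{lem:units}
Every triple ratio $T$ is a unit, with $T^\sigma\approx1$ and $T\not\approx-1$.
\end{lemma}

\begin{proof}
Suppose that the valuations of all triple ratios generate $N\Z$, with $N>0$. Lemma \ref{lem:tangents} gives $\sigma N\equiv0\pmod{q-1}$. As $\sigma$ is odd, every power of $2$ dividing $q-1$ divides $N$.

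Let $\mu$ be the Haar measure of $\bk^*$ giving mass $q-1$ to each shell. On compact open sets it takes values in $\Z[1/q]$. Consider the projections from $a_1$ and $a_2$, normalized as
$$p_1=\frac{\ell_1}{x_3}=u_1+t_1,\qquad p_2=\frac{\ell_2}{x_3}=1+\frac{t_2}{u_2}.$$
Both are diffeomorphisms from $\Lambda\setminus\{a_1,a_2\}$ to $\bk^*$. In a chart with $a_1=\infty$ and $a_2=x$, they are constant multiples of $(y-x)^{-1}$ and $g_x(y)$. By \eqref{eq:dlog}, the map $p_2p_1^{-1}$ locally multiplies $\mu$ by a power of $q^N$. For $U=\Lambda\setminus(U_1\cup U_2)$ we get
$$\mu(p_1(U))\equiv\mu(p_2(U))\pmod{q^N-1}.$$

Let us compute both sides. The set $Z_i=1+t_i^{-1}u_i(U_i)$ is a compact open neighbourhood of $0$ in $\pi\OO$. Put $\mu_i=\mu(\OO\setminus Z_i)$. The map $\iota(z)=z/(z-1)$ is an isometry of $\pi\OO$ fixing $0$, so it preserves $\mu$. We have
\begin{align*}
p_1(U)&=\{\val\geq-R-\tau_2\}\setminus t_1Z_1,\\
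p_2(U)&=\{\val\geq\tau_2-R\}\setminus\iota(Z_2).
\end{align*}
Their measures are $(q-1)(R+\tau_1+\tau_2)+\mu_1$ and $(q-1)(R-\tau_2)+\mu_2$. Hence
$$(q-1)(\tau_1+2\tau_2)+\mu_1-\mu_2\equiv0\pmod{q^N-1}.$$
When we add the three cyclic versions of this congruence, the unknown terms $\mu_i$ cancel, and $q^N-1$ divides $3(q-1)\tau$. This holds for every triple, so
$$1+q+\cdots+q^{N-1}\quad\text{divides}\quad 3N.$$
The left side exceeds $3N$ if $N\geq3$. Since $N$ is even, we are left with $N=2$ and $q=5$. But for $q=5$ we know that $4$ divides $N$, a contradiction.

So $\tau=0$ for every triple. The other two assertions follow from lemmas \ref{lem:tangents} and \ref{lem:odd}.
\end{proof}

\subsection{End of the proof of theorem \ref{the:segre}}

Fix a chart. We have
\begin{equation}\label{eq:slopes}
f'(y)-f'(x)=g_x(y)-g_y(x)=(1+T_{xy})\,g_x(y),
\end{equation}
and $1+T_{xy}$ is a unit. So $\delta(x,y)=|f'(x)-f'(y)|=|g_x(y)|$ is an ultrametric on $\bk$. Let $x,y,z$ be distinct, with diameter $D$ for the usual distance and $M$ for $\delta$. We claim that
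\begin{equation}\label{eq:three}
|f[x,y,z]|=M/D.
\end{equation}
Indeed $g_x(y)-g_x(z)=(y-z)f[x,y,z]$, and likewise after permuting the points. This gives $D|f[x,y,z]|\leq M$. If the inequality were strict, the three $\delta$-distances would equal $M$, and we would have $g_x(y)\approx g_x(z)$, $g_y(z)\approx g_y(x)$ and $g_z(x)\approx g_z(y)$. Then
$$T(x,y,z)=-\frac{g_x(y)\,g_y(z)\,g_z(x)}{g_x(z)\,g_y(x)\,g_z(y)}\approx-1,$$
against lemma \ref{lem:units}. This proves \eqref{eq:three}. In particular, if $|y-z|<|x-y|$, then $|g_x(y)-g_x(z)|<M$, and so $\delta(y,z)\leq\delta(x,y)$.

Consider a $\delta$-ball $\Delta=g_x^{-1}(\pi^m\OO)$ and the smallest usual ball $B$ containing it. By the last inequality, $\Delta$ is a union of $j$ children of $B$, with $2\leq j\leq q$. Its complement in $\Lambda$ is a ball in the $C^1$ coordinate $1/g_x$. So $\chi(\Lambda)=j+1$ and $\sigma=2-j$. As $\sigma$ is odd, $j\geq3$.

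Suppose that $j<q$. Choose $z\in B\setminus\Delta$, and points $y_1,\dots,y_j$, one in each of these children. The numbers $f'(y_i)-f'(z)$ are all $\approx$ to one another. By \eqref{eq:three}, no two of the $g_z(y_i)$ are. By \eqref{eq:slopes}, the triple ratios $T_{zy_i}$ have $j$ distinct residues. These are all roots of $X^{j-2}=1$, which is absurd. So $j=q$ and $\sigma=1$, and every triple ratio is $\approx1$.

We have also shown that each $g_x^{-1}(\pi^m\OO)$ is a usual ball around $x$. By \eqref{eq:dlog}, the map $y-x\mapsto g_x(y)$ preserves $\mu$. So two consecutive balls of this chain differ by a single shell. This means that $\delta(x,y)=c_x|x-y|$, and $c_x$ is independent of $x$ by symmetry. Together with \eqref{eq:three}, this proves the theorem.\qed

\section{Ovoids and their interior}\label{sec:ovoids}

We now pass to any dimension by taking plane sections.

\subsection{Nearly quadratic functions}

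\begin{definition}
A function $f:W\to\bk$ is \emph{nearly quadratic} if there are a norm on $W$ and linear forms $df_x$ such that $\beta(x,y)=f(y)-f(x)-df_x(y-x)$ satisfies, for $x\neq y$,
$$|\beta(x,y)|=\|x-y\|^2\qquad\text{and}\qquad\beta(x,y)\approx\beta(y,x).$$
\end{definition}

Anisotropic quadratic forms are examples. The identity
\begin{equation}\label{eq:bregman}
\beta(x,z)-\beta(x,y)-\beta(y,z)=(df_y-df_x)(z-y)
\end{equation}
shows that a nearly quadratic function satisfies
\begin{equation}\label{eq:lip}
|(df_y-df_x)(v)|\leq\max(\|x-y\|,\|v\|)^2.
\end{equation}
By homogeneity in $v$, the map $x\mapsto df_x$ is Lipschitz. So $f$ is $C^1$ with differential $df$.

\begin{theorem}\label{the:ovoid}
In any chart, a smooth ovoid is the graph of a nearly quadratic function, together with $\infty$. Conversely, every such set is a smooth ovoid.
\end{theorem}

\begin{proof}
A plane through two points of a smooth ovoid meets it in a smooth oval. So theorem \ref{the:segre} applies to the restriction of $f$ to any affine line. Hence $\beta(x,y)\approx\beta(y,x)$, and $N_x(v)=|\beta(x,x+v)|^{1/2}$ is absolutely homogeneous in $v$. We must show that it is a norm independent of $x$.

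Let $x,y,z$ be non-collinear points of $W$. The function $h(t)=\beta(x,y+t(z-y))$ has no zero, and satisfies the three equalities of theorem \ref{the:segre} with $c=|\beta(y,z)|$. We claim that $|h'(t)|^2\leq c|h(t)|$. Otherwise the map $u\mapsto-h(t)/h[t,t+u]$ would be a contraction of the ball $|u|\leq|h(t)/h'(t)|$, and its fixed point would satisfy $h(t+u)=0$.

The similarity $h'$ vanishes at some $t_0$. So $|h(t)|\geq c|t-t_0|^2=|h(t)-h(t_0)|$, that is,
$$|h(t)|=\max(|h(t_0)|,\,c|t-t_0|^2).$$
Both $c$ and $|h(1/2)|$ are therefore at most $\max(|h(0)|,|h(1)|)$. For collinear points, these two inequalities follow directly from theorem \ref{the:segre}. The first one says that $|\beta|^{1/2}$ is an ultrametric, and the second one that $N_x$ is a norm. Large balls of this ultrametric with the same radius and with centres $x$ and $y$ coincide. So $N_x$ and $N_y$ have the same large balls, and $N_x=N_y$.

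Conversely, let $f$ be nearly quadratic. As $|f(x)|=\|x\|^2$ for large $x$, the graph together with $\infty$ is compact. The proof of \eqref{eq:three} only used that triple ratios are units which are not $\approx-1$. So the second divided differences of $t\mapsto f(x+tv)$ have absolute value $\|v\|^2$. The slope of the chord from $x$ to $x+tv$ is then a similarity of $\bk$ as a function of $t$, hence a bijection. This gives (O1).

Property (O2) holds at finite points because $f$ is $C^1$. Above a point $w$ of the line $(xy)$, the height of the chord through $\hat x$ and $\hat y$ differs from $f(w)$ by an element of absolute value $\|w-x\|\|w-y\|$. So this chord leaves every compact subset of $\{s\neq0\}$ as $x,y\to\infty$. The same is true of the vertical line above $x$. This is (O2) at $\infty$.
\end{proof}

\begin{remark}
If $f:\bk\to\bk$ has $|f[x,y,z]|$ constant and non-zero, then $f[x,y]$ is Lipschitz, $f$ is $C^1$, and the last two paragraphs apply. This is the description of smooth ovals announced in the introduction. An example which is not a conic is $x^2$ plus the indicator function of $\OO$.
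\end{remark}

\subsection{The residual forms}

The non-zero values of the norm lie in $q^{\Z/2}$. For $r\in q^{\Z/2}$, let $m(r)$ be the dimension of $\{\|v\|\leq r\}/\{\|v\|<r\}$ over the residue field. Then $m(qr)=m(r)$ and $m(1)+m(\sqrt q)=n-1$. We call $(m(1),m(\sqrt q))$ the \emph{type} of the norm. It determines the norm up to a linear isometry.

\begin{lemma}\label{lem:residual}
Take a centred chart, and let $L=\{\|v\|\leq r\}$ and $|\varpi|=r^2$. Then $f/\varpi$ reduces to a quadratic form on $L/\pi L$, whose zero set is a subspace of codimension $m(r)$. Consequently $m(r)\leq2$, and smooth ovoids exist if and only if $n\leq5$.
\end{lemma}

\begin{proof}
Let $x,y\in L$. By \eqref{eq:lip}, $df_x(y)\in\varpi\OO$. Modulo $\pi\varpi\OO$, the symmetry of $\beta$ reads
$$2f(y)-2f(x)\equiv(df_x+df_y)(y-x).$$
Taking $x=0$ gives $2f(y)\equiv df_y(y)$, and substituting gives $df_x(y)\equiv df_y(x)$. So the reduction of $df_x(y)/\varpi$ is symmetric and linear in $y$. It is thus bilinear, and $f/\varpi$ reduces to a quadratic form. Its zeros are given by $\|v\|<r$.

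An anisotropic form over a finite field has at most two variables, so $m(r)\leq2$ and $n\leq5$. Conversely, $\bk$ has anisotropic forms in up to four variables.
\end{proof}

This residual form represents all non-zero residues if $m(r)=2$, half of them if $m(r)=1$, and none if $m(r)=0$.

\subsection{The interior}

Let $\Int\Lambda$ be the set of points lying on no tangent hyperplane of $\Lambda$.

\begin{proposition}\label{prop:interior}
The tangent hyperplanes of a smooth ovoid $\Lambda$ have no common point. If $n=5$, then $\Int\Lambda$ is empty. If $n\leq4$, it is an open set with boundary $\Lambda$, and it meets every line joining two points of $\Lambda$. A vector $u=(1,x,f(x)+e)$ representing an interior point satisfies
\begin{equation}\label{eq:nocancel}
|\ell_w(u)|=\max(|e|,\|w-x\|^2)\quad\text{for all }w\in W.
\end{equation}
\end{proposition}

\begin{proof}
A common zero of the tangent forms has $s=0$ and $t=df_x(v)$ for all $x$. If $v\neq0$, then $df_x(v)$ is not constant along $\bk v$. So $v=0$ and $t=0$.

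We have $\ell_w(u)=e+\beta(w,x)$. By \eqref{eq:bregman} and theorem \ref{the:segre}, the map $\lambda\mapsto\beta(x+\lambda v,x)$ is a similarity of ratio $\|v\|^2$ on $1+\pi\OO$. So the values $\beta(w,x)$, for $w\neq x$, form a union of cosets of $1+\pi\OO$. Hence $u$ is interior if and only if $e\neq0$ and $-e\not\approx\beta(w,x)$ for all $w$. This proves \eqref{eq:nocancel}.

For $e\neq0$, this condition only involves the compact set of $w$ with $\|w-x\|^2=|e|$, and it is locally constant in $(x,e)$. The sets $\{s\neq0\}$ of the various charts cover $\P(V)$. So $\Int\Lambda$ is open and closed in $\P(V)\setminus\Lambda$.

The condition also says that the residual form at $x$, for $r^2=|e|$, does not represent the residue of $-e/\varpi$. If $n=5$, the type is $(2,2)$ and this never happens. If $n\leq4$, then $m(r)\leq1$ for arbitrarily small $r$. So the line from $\infty$ to $x$ contains interior points arbitrarily close to $x$. The points $\infty$ and $x$ were arbitrary.
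\end{proof}

\section{The tree of an ovoid}\label{sec:tree}

In a chart, the balls of $W$ are the vertices of a tree $\T$, in which each ball is joined to its children. A ball of radius $r$ has valence $q^{m(r)}+1$, and the set of ends is $\Lambda$. For a conic, this is the tree of $\PGL(2,\bk)$. To the ball $B$ of centre $x$ and radius $r$ we attach the lattice
$$L_B=\{u=(s,v,t):\ |s|\leq1,\ \|v-sx\|\leq r,\ |\ell_x(u)|\leq r^2\}.$$
We postpone to an annex the computation behind the following fact.

\begin{fact}\label{fact:tree}
The tree $\T$ and the homothety classes of the lattices $L_B$ depend only on $\Lambda$.
\end{fact}

So the stabilizer of $\Lambda$ in $\PGL(V)$ acts on $\T$, with compact open vertex stabilizers. Let $N_B$ be the norm on $V$ with values in $|\bk|$ and unit ball $L_B$. We use the same name for the dual norm. From \eqref{eq:lip} we get
\begin{equation}\label{eq:norms}
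N_B(\hat x)=N_B(\ell_\infty)=1,\qquad N_B(\ell_w)=\max(r,\|w-x\|)^2.
\end{equation}
Let $B'$ be the child of $B$ containing $x$, let $r'$ be its radius, and let $|\lambda|=(r'/r)^2$. Then
\begin{equation}\label{eq:adjacent}
\pi^2L_B\subset\lambda L_B\subset L_{B'}\subset L_B.
\end{equation}
Any edge $(B,B')$ directed towards an end $x$ has this form in a suitable chart. For such an edge, and for $u=\hat x$ as well as for $u=\ell_x$, we deduce that
\begin{equation}\label{eq:monotone}
\frac{N_B}{N_B(u)}\leq\frac{N_{B'}}{N_{B'}(u)}.
\end{equation}

\section{Divisible convex sets}\label{sec:divisible}

For an open set $\Omega\subset\P(V)$, let $\Omega^*$ be the compact set of hyperplanes disjoint from $\Omega$. The set $\Omega$ is \emph{proper} if these hyperplanes have no common point. It is \emph{convex} if they cover its complement; this is the case $H=\bk^*$ of the $H$-convexity of \cite{guilloux}. For any $H$, an open proper $H$-convex set projects to a proper open set of $\P(V)$. We do not include convexity in the next definition, so that the classification covers all these notions.

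\begin{definition}
A proper open set $\Omega$ is \emph{round} if $\partial\Omega$ is a non-empty $C^1$ hypersurface and each hyperplane of $\Omega^*$ contains at most one point of $\partial\Omega$. A subgroup of $\PGL(V)$ \emph{divides} $\Omega$ if it is discrete, finitely generated, and preserves $\Omega$ with compact quotient.
\end{definition}

The condition on hyperplanes is strict convexity, expressed by duality. Guilloux's discs are round. For real convex sets, finite generation follows from connectedness, and a divisible set is round exactly when the group is hyperbolic \cite{benoist1}.

\subsection{The classification}

\begin{theorem}\label{the:class}
Let $\Gamma$ divide a round set $\Omega\subset\P(V)$. Then $n\leq4$, the boundary $\Lambda=\partial\Omega$ is a smooth ovoid, $\Gamma$ acts on its tree with finite quotient, and $\Omega$ is open and closed in $\Int\Lambda$.

Conversely, let $n\leq4$ and let a discrete group $\Gamma$ preserve a smooth ovoid $\Lambda$, acting on its tree with finite quotient. Then $\Int\Lambda$ is a round convex set divided by $\Gamma$.
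\end{theorem}

We first study the dynamics of $\Gamma$, by the limiting arguments familiar from \cite{benzecri,benoist1,zimmer}. An element $\gamma$ is \emph{biproximal} if $\gamma$ and $\gamma^{-1}$ each have a simple eigenvalue strictly dominating the others. We denote by $\gamma^+$ and $\gamma^-$ the corresponding points, and by $H_\gamma^\pm$ the invariant hyperplane complementary to $\gamma^\mp$. In the next two lemmas, $\Gamma$ divides a round set $\Omega$ with boundary $\Lambda$.

\begin{lemma}\label{lem:proximal}
If $\gamma\in\Gamma$ is biproximal, then $\gamma^\pm\in\Lambda$ and $H_\gamma^\pm\in\Omega^*$. The points $\gamma^+$ are dense in $\Lambda$.
\end{lemma}

\begin{proof}
Let $C\subset\Omega$ be compact. By compactness, $|\phi(u)|\geq c\|\phi\|\|u\|$ for $\phi\in\Omega^*$ and $[u]\in C$, with $c>0$. Apply this to $\phi_i\circ g$, where the $\phi_i\in\Omega^*$ form a basis of $V^*$. We get $\|gu\|\geq c'\|g\|\|u\|$ for every lift $g$ of an element of $\Gamma$. If $gC$ meets $C$, this bounds $\|g\|\|g^{-1}\|$. So the action on $\Omega$ is proper.

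Let $g_j\to\infty$ in $\Gamma$. Along a subsequence, lifts of norm one of $g_j$ and $g_j^{-1}$ converge to endomorphisms $\theta$ and $\theta'$ with $\theta\theta'=\theta'\theta=0$. By the inequality above their kernels avoid $\Omega$, and by properness they send $\Omega$ into $\Lambda$.

Choose $\phi\in\Omega^*$ with $\phi\theta'\neq0$. Then $\phi\theta'$ belongs to $\Omega^*$ and vanishes on $\theta(\Omega)$. So $\theta(\Omega)$ is a single point $x^+$ of $\Lambda$, and $\theta$ has rank one. Likewise $\theta'$ has rank one, with image $x^-\in\Lambda$. The hyperplanes $\ker\theta$ and $\ker\theta'$ belong to $\Omega^*$, and meet $\Lambda$ exactly at $x^-$ and $x^+$ respectively. The powers of $\gamma$ give the first assertion.

By cocompactness, every $x\in\Lambda$ is the point $x^+$ of some sequence. If $x^-\neq x$, then $\theta$ and $\theta'$ are not nilpotent. So $g_j$ is eventually biproximal, and $g_j^+\to x$. If $x^-=x$ and some $h\in\Gamma$ moves $x$, we return to this case by using $g_jh$. Finally, suppose that $\Gamma$ fixes $x$. Then a sequence attached to any other point $y$ has $x\in\ker\theta$, so $y^-=x\neq y$. This is enough, as $\Lambda$ has no isolated point.
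\end{proof}

Over $\R$, a supporting hyperplane at a $C^1$ point is tangent because a hypersurface has two sides. Here a different argument is needed.

\begin{lemma}\label{lem:support}
Every tangent hyperplane of $\Lambda$ belongs to $\Omega^*$.
\end{lemma}

\begin{proof}
By density, it suffices to show that the tangent hyperplane at $\gamma^+$ is $H^+_\gamma$. In the affine space $\P(V)\setminus H_\gamma^-$, with origin $\gamma^+$, the element $\gamma$ acts as a linear contraction $S$. The direction $e$ of $\gamma^-$ is an eigenvector for its smallest eigenvalue. The tangent hyperplane is the kernel of a form $\psi$ with $\psi S=\nu\psi$. If $\psi(e)\neq0$, it is $H_\gamma^+$.

Suppose that $\psi(e)=0$. Let $Y$ be the largest invariant subspace on which the eigenvalues of $S$ have absolute value at most $|\nu|$. It contains $e$, and a vector $w$ with $\psi(w)=1$. As $\bk$ is ultrametric, $\|S^m\|=O(|\nu|^m)$ on $Y$. Near $0$, the set $\Lambda$ is a graph $\{t+h(t)w:t\in\ker\psi\}$. Take two of its points with $t-t'\in\bk e$. Their difference $z$ lies in $Y$, and strict differentiability at $0$ gives
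$$|\nu|^m\,|h(t)-h(t')|=|\psi(S^mz)|=o(\|S^mz\|)=o(|\nu|^m).$$
So $\Lambda$ is invariant near $0$ under small translations along $e$.

Such a translation brings any point near $0$ into $H_\gamma^+$, which meets $\Lambda$ only at $0$. So $\Lambda$ coincides near $0$ with the line $\bk e$, and $n=2$. By invariance under $\gamma$, this whole line lies in $\Lambda$. It then belongs to $\Omega^*$, contradicting roundness.
\end{proof}

\begin{proof}[Proof of theorem \ref{the:class}]
By lemma \ref{lem:support}, the tangent hyperplane $\ell_x$ meets $\Lambda$ only at $x$. So a line through two points of $\Lambda$ is transverse to $\Lambda$, and its intersection points persist when the line is slightly moved.

Suppose that three points $x,y,z$ of $\Lambda$ are collinear. After moving the line, we may assume that $z=\gamma^-$ for a biproximal $\gamma$. The points $\gamma^mx$ and $\gamma^my$ tend to $\gamma^+$, and the line joining them contains $\gamma^-$. Hence $\gamma^-\in\ell_{\gamma^+}$, a contradiction.

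Among the lines through $\gamma^+$, those meeting $\Lambda$ again form a $\gamma$-invariant neighbourhood of $(\gamma^+\gamma^-)$. Under $\gamma^{-m}$, every line through $\gamma^+$ not contained in $H_\gamma^+$ converges to $(\gamma^+\gamma^-)$. So (O1) holds at $\gamma^+$. Any line transverse to $\Lambda$ at a point $a$ is therefore a limit of lines $(a_jb_j)$, with $a_j,b_j\in\Lambda$ and $a_j\to a$. By transversality, a limit point of the $b_j$ differs from $a$. So (O1) holds everywhere, and $\Lambda$ is a smooth ovoid.

By lemma \ref{lem:support}, $\Omega\subset\Int\Lambda$. It is closed there because $\partial\Omega=\Lambda$, and $n\leq4$ by proposition \ref{prop:interior}. As $\Gamma$ is finitely generated, $\T$ contains an invariant subtree with finite quotient. A biproximal element is a translation along the geodesic from $\gamma^-$ to $\gamma^+$, so this geodesic lies in the subtree. By lemma \ref{lem:proximal}, the subtree is $\T$.

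For the converse, $\Int\Lambda$ is convex by definition and round by proposition \ref{prop:interior}. The group $\Gamma$ is finitely generated, since it acts properly and cocompactly on $\T$. To each vertex $B$ we attach equivariantly the compact subset of $\Int\Lambda$
$$C_B=\{[u]:\ |\ell_w(u)|\geq q^{-2}N_B(\ell_w)N_B(u)\text{ for all }w\in\Lambda\}.$$
By \eqref{eq:nocancel} and \eqref{eq:norms}, an interior point $[1:x:f(x)+e]$ lies in $C_B$, where $B$ is the smallest ball around $x$ with $r^2\geq|e|$. So the quotient of $\Int\Lambda$ is compact.
\end{proof}

\subsection{Quadrics and Zariski density}

\begin{theorem}\label{the:dicho}
Let $\Gamma$ divide a round set whose boundary $\Lambda$ is not a quadric. Then $\Lambda$ has a Taylor expansion of order two at none of its points, and $\Gamma$ is Zariski dense in $\PGL(V)$.
\end{theorem}

\begin{proof}
Suppose that $f(v)=Q(v)+o(\|v\|^2)$ in a centred chart, with $Q$ a quadratic form. Let $d_j(s,v,t)=(s,\pi^{-j}v,\pi^{-2j}t)$. Then $d_j\Lambda$ converges to the quadric $st=Q(v)$. Fix a ball $B$ around $0$; the map $d_j$ sends $L_{\pi^jB}$ to $L_B$. Along a subsequence, there are $\gamma_j\in\Gamma$ sending one fixed vertex to $\pi^jB$. The elements $d_j\gamma_j$ then stay in a compact subset of $\PGL(V)$. A limit point sends $\Lambda$ to the quadric, a contradiction.

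Let $G$ be the identity component of the Zariski closure of $\Gamma$ over $\bar\bk$. Let $U\neq0$ be a $G$-invariant subspace of $V\otimes\bar\bk$. By proposition \ref{prop:interior} and lemma \ref{lem:proximal}, some biproximal $\gamma\in\Gamma\cap G$ has $U\not\subset H_\gamma^-$. Hence $\gamma^+\in U$. The group $\Gamma\cap G$ is cocompact on $\T$, so its orbits in $\Lambda$ are dense. Thus $U$ contains $\Lambda$, which spans $V$. So $G$ is irreducible, and therefore semisimple.

In dimensions $3$, $4$ and $5$, a proper connected irreducible subgroup of the projective linear group has type $A_1$, $A_1\times A_1$ or $B_2$ (see \cite{lubeck} for positive characteristic). The irreducible representations of these types are self-dual. So, if $\Gamma$ is not Zariski dense, it preserves up to scalars a non-degenerate bilinear form $b$, symmetric or alternating. Then $H_\gamma^+$ is the orthogonal of $\gamma^+$, and by density $\ell_x=b(x,\cdot)$ for all $x\in\Lambda$. If $b$ is alternating, all triple ratios equal $-1$, against theorem \ref{the:ovoid}. If $b$ is symmetric, the equation $b(\hat x,\hat x)=0$ in a centred chart says that $f$ is a quadratic form. This is again a contradiction.
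\end{proof}

\section{Deformations}\label{sec:deform}

Let $F$ be a free group of finite rank at least $2$. We denote by $\Div(F,V)$ the set of faithful representations $F\to\PGL(V)$ whose image divides a round set. For $n\leq4$, theorem \ref{the:class} identifies them with the representations which preserve a smooth ovoid and act freely, with finite quotient, on its tree.

\begin{theorem}\label{the:deform}
The set $\Div(F,V)$ is open and closed in $\mathrm{Hom}(F,\PGL(V))$. It contains a dense open subset of Zariski dense representations. It is non-empty for some $F$ if and only if $n\in\{2,3,4\}$. For $n=2$, it is non-empty if and only if $q-1$ divides $2(\rk F-1)$.
\end{theorem}

\subsection{Shadows}\label{ssec:shadows}

We use an ultrametric form of the stability argument of Sullivan \cite{sullivan}, which will serve again in the next section. Let $F$ act freely, with finite quotient, on a tree $\T$, and let $\rho:F\to\GL(V)$ be a representation. Let $E$ be $V^*$ or an exterior power of $V$. Suppose that $E$ carries norms $N_B$ indexed by the vertices, and equivariant up to scalars. For $u\neq0$ in $E$ and $0<\eps<1$, put
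$$D_B(u,\eps)=\{u':N_B(u'-u)\leq\eps N_B(u)\}.$$
Let $K_B(\eps)$ be the open subgroup of those $g\in\GL(V)$ with $gu\in D_B(u,\eps)$ for all $u$, in each of the spaces $E$ under consideration.

Let $\tilde\rho$ be another representation. Choose representatives $B_i$ of the orbits of vertices, and put $g_{\gamma B_i}=\tilde\rho(\gamma)\rho(\gamma)^{-1}$. Then $g_{\gamma B}=\tilde\rho(\gamma)g_B\rho(\gamma)^{-1}$ for all $B$. There are finitely many orbits of edges. So, for $\tilde\rho$ close enough to $\rho$, we have $g_B^{-1}g_{B'}\in K_B(\eps)$ for all adjacent $B,B'$. If moreover \eqref{eq:monotone} holds for $B$, $B'$ and $u$, then
\begin{equation}\label{eq:nested}
g_{B'}D_{B'}(u,\eta)\subset g_BD_B(u,\eta)\qquad\text{for }\eps\leq\eta<1.
\end{equation}
Indeed $D_{B'}(u,\eta)\subset D_B(u,\eta)$, and the latter set is invariant under $K_B(\eps)$.

Call \emph{shadow} of $u$ a vector lying in $g_BD_B(u,\eps)$ for every $B$. Suppose that \eqref{eq:monotone} holds on all edges directed towards some end. By \eqref{eq:nested}, the vectors $g_Bu$ are bounded along a ray to this end, and their limit points are shadows of $u$. Note that $\tilde\rho(\gamma)$ sends shadows of $u$ to shadows of $\rho(\gamma)u$.

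\subsection{Openness}

Let $\rho\in\Div(F,V)$ preserve $\Lambda$. As $F$ is free, we may lift $\rho$ and a nearby $\tilde\rho$ to nearby representations in $\GL(V)$. Apply the construction above to $V$ and $V^*$, with $\eps=q^{-3}$. Fix a chart, and put $\hat\infty=(0,0,1)$. For each $x\in\Lambda$, choose shadows $\tilde x$ of $\hat x$ and $\tilde\ell_x$ of $\ell_x$ with $\tilde\ell_x(\tilde x)=0$. Limits along a common subsequence provide such a pair. We show that the points $[\tilde x]$ form a smooth ovoid.

The group $K_B(\eps)$ is the congruence subgroup of level $\pi^3$ of $L_B$. Consider pairs made of a primitive vector and a primitive form vanishing on it. Two such pairs which are congruent modulo $\pi^3$ extend to congruent adapted bases, so they differ by an element of $K_B(\eps)$. Hence there is $\kappa_B\in K_B(\eps)$ such that $g_B\kappa_B$ sends $(\hat\infty,\ell_\infty)$ to $(\tilde\infty,\tilde\ell_\infty)$.

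Fix a vertex $B_0$, and put $h=(g_{B_0}\kappa_{B_0})^{-1}$ and $p_B=hg_B\kappa_B$. Each $p_B$ fixes $\hat\infty$ and $s$, so it acts affinely on $W$. For adjacent vertices, \eqref{eq:adjacent} shows that $p_B^{-1}p_{B'}$ is the identity on $L_B$ modulo $\pi$. Its linear part on $W$ is then the identity modulo $\pi$ on a ball around $0$, so it preserves the norm. As $p_{B_0}=1$, every $p_B$ acts on $W$ by an isometry.

Let $x\neq y$ be in $W$. Let $B$ be the smallest ball containing them, of radius $r$. The vectors $p_B^{-1}h\tilde x$ and $p_B^{-1}h\tilde y$ are congruent to $\hat x$ and $\hat y$ modulo $\pi L_B$. The form $\tilde\ell_xh^{-1}p_B$ differs from $\ell_x$ by at most $r^2/q$ on $L_B$. It follows that $s(h\tilde x)\approx1$ and $\tilde\ell_xh^{-1}(\hat\infty)\approx1$. Writing $X(x)$ for the $W$-coordinate of the point $[h\tilde x]$, it also follows that
$$\|X(x)-X(y)\|=r,\qquad\tilde\ell_x(\tilde y)\approx\beta(x,y).$$
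So $X$ is an isometry of $W$, and in particular it is onto. The points $[h\tilde x]$ thus form the graph of a function $\tilde f$ defined on all of $W$. The forms $\tilde\ell_xh^{-1}$ provide linear forms $d\tilde f$ for which
\begin{equation}\label{eq:samebeta}
\tilde\beta(X(x),X(y))\approx\beta(x,y).
\end{equation}
So $\tilde f$ is nearly quadratic, and the $[\tilde x]$ form a smooth ovoid $\tilde\Lambda$.

This holds for all choices of shadows. An ovoid is compact without isolated points, so changing the choice at a single $x$ cannot change $[\tilde x]$. Hence $x\mapsto[\tilde x]$ is equivariant. As $X$ is an isometry, this map induces an equivariant isomorphism between the trees of $\Lambda$ and $\tilde\Lambda$. So $\tilde\rho\in\Div(F,V)$.

\subsection{Closedness}

\begin{lemma}\label{lem:finite}
Let $F$ act freely, with finite quotient, on trees $\T_i$ without leaves. Suppose that the translation length of each element is bounded independently of $i$. Then the $\T_i$ fall into finitely many classes under equivariant isomorphism.
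\end{lemma}

\begin{proof}
The translation length of the product of two generators bounds the distance between their axes. By the Helly property of subtrees, some vertex lies at bounded distance from all these axes. Each generator moves it a bounded distance. The action is minimal, so the quotient graph is covered by $\rk F$ loops of bounded length. The graph and these loops determine the action.
\end{proof}

Let $\rho_i\in\Div(F,V)$ converge to $\rho$, and let $\Lambda_i$ and $\T_i$ be their ovoids and trees. For $\gamma\neq1$, use a centred chart in which $\rho_i(\gamma)$ fixes $0$ and $\infty$. If it sends the ball of radius $r$ around $0$ to the ball of radius $r'$, then $(r'/r)^2$ is the absolute value of a ratio of two of its eigenvalues. So translation lengths are bounded. Along a subsequence, we may identify all the $\T_i$ equivariantly with one tree $\T$.

Fix three ends $\infty,a,b$ of $\T$. Choose charts for the $\Lambda_i$, centred at $a$, in which $a$ and $b$ are at distance $1$. We may assume that the type is constant. So, after replacing $\rho_i$ by a conjugate $h_i\rho_ih_i^{-1}$, the chart and the norm on $W$ are independent of $i$.

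The identifications $X_i:\partial\T\setminus\{\infty\}\to W$ now induce the same distance. For each $x$, the point $X_i(x)$ and the values of $f_i$ and $df_i$ at this point are bounded. Their limits along a non-principal ultrafilter define an isometry onto $W$ and a nearly quadratic function. This gives a smooth ovoid with tree $\T$.

By \eqref{eq:adjacent}, each sequence $h_i\rho_i(\gamma)h_i^{-1}$ is bounded in $\PGL(V)$. The limit representation $\rho'$ preserves the limit ovoid, with the given action on $\T$. So $\rho'\in\Div(F,V)$. Lifts of norm one of the $h_i$ have a limit $h\neq0$, and $h\rho(\gamma)$ is proportional to $\rho'(\gamma)h$. The image of $h$ is invariant under $\rho'$, which is irreducible by the proof of theorem \ref{the:dicho}. So $h$ is invertible, and $\rho\in\Div(F,V)$.

\subsection{Existence, and the deformed discs}

For $n\leq4$, the orthogonal group of $st-Q(v)$, with $Q$ anisotropic, has rank one. Such a group contains a free cocompact lattice \cite{lubotzky}, and this gives an element of $\Div(F,V)$ for some $F$.

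For $n=2$, the quotient graph is $(q+1)$-regular, so it has $2(\rk F-1)/(q-1)$ vertices. Pairing the $q+1$ edges at a vertex by elements of $\PGL(2,\bk)$ gives a Schottky group whose quotient has one vertex. Its subgroups of finite index realize every number of vertices.

Finally, if an element preserves a quadric, its eigenvalues are permuted by a map $\lambda\mapsto c/\lambda$. Such elements lie in a proper algebraic subset of $\PGL(V)$, which is closed and nowhere dense. Together with theorem \ref{the:dicho}, this ends the proof of theorem \ref{the:deform}.\qed

\medskip

Let $\bar\alpha$ be a class modulo squares not containing $-1$, and let $K_{\bar\alpha}$ be the norm group of $\bk(\sqrt{-\alpha})$. In the chart $f(x)=x^2$, Guilloux's disc $\mathbf D_{\bar\alpha}$ is the set of points $[1:x:f(x)+e]$ with $e\in\bar\alpha$.

\begin{cor}
Let $\rho$ embed $F$ as a cocompact lattice in $\PGL(2,\bk)\subset\PGL(3,\bk)$. Every representation $\tilde\rho$ close to $\rho$ divides an open proper $K_{\bar\alpha}$-convex set. In a suitable chart, this set is $\{[1:x:\tilde f(x)+e]:e\in\bar\alpha\}$.
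\end{cor}

\begin{proof}
By \eqref{eq:samebeta} and the proof of proposition \ref{prop:interior}, the values of $\tilde\beta(\cdot,x)$ are exactly the squares. So the tangent forms take at $u=(1,x,\tilde f(x)+e)$ the values $1$ and $e+y^2$, for $y\in\bk$. Distinct quadratic extensions have distinct norm groups, so these values all lie in $K_{\bar\alpha}$ if and only if $e\in\bar\alpha$. Our set is thus the $K_{\bar\alpha}$-dual of the set of tangent forms, and it is $K_{\bar\alpha}$-convex.

It is also the set of interior points $u$ such that $\ell_a(u)\ell_b(c)/\ell_b(u)\ell_a(c)$ lies in $K_{\bar\alpha}$ for all distinct $a,b,c$ in $\tilde\Lambda$. So it is invariant. It is open and closed in $\Int\tilde\Lambda$, so its quotient is compact.
\end{proof}

\section{Hitchin components in every rank}\label{sec:hitchin}

The real Hitchin representations are those which preserve a Frenet curve \cite{labourie,guichard}. We take this as our starting point, for any $n\geq2$. A \emph{divisor} on a set $\Lambda$ is an unordered tuple of its points, with repetitions allowed.

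\subsection{Frenet curves}

\begin{definition}
A \emph{Frenet curve} is a non-empty compact set $\Lambda\subset\P(V)$ with subspaces $E(D)$ of dimension $\deg D$, depending continuously on the divisors $D$ of degree at most $n+1$, such that:
\begin{itemize}
\item $E(x)=x$ and $E(D)\subset E(D+x)$;
\item $E(D+x+y)=E(D+x)+E(D+y)$ for $x\neq y$;
\item if $\deg D=n-1$, every hyperplane containing $E(D)$ is of the form $E(D+x)$.
\end{itemize}
\end{definition}

For a real circle, the last condition follows from the others. For $n=2$, Frenet curves are the smooth ovals.

Let $\T$ now be the tree of $\PGL(2,\bk)$. A vertex $B$ defines a distance $\delta_B(x,y)=q^{-l}$ on $\P_1(\bk)$, where $l$ is the length of the common part of the rays from $B$ to $x$ and $y$. For a tuple $X=(x_1,\dots,x_m)$ and a map $\xi:\P_1(\bk)\to V$, we put
$$\Delta_B(X)=\prod_{i<j}\delta_B(x_i,x_j),\qquad\xi(X)=\xi(x_1)\wedge\cdots\wedge\xi(x_m).$$
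We identify $\bigwedge^{n+1}V$ with $\bk$.

\begin{theorem}\label{the:frenet}
Fix a vertex $B$. The Frenet curves are the images in $\P(V)$ of the maps $\xi:\P_1(\bk)\to V$ such that, for some $c>0$ and all $(n+1)$-tuples $X$,
\begin{equation}\label{eq:vandermonde}
|\xi(X)|=c\,\Delta_B(X).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda$ be a Frenet curve. Each divisor $D$ of degree $n-1$ identifies $\Lambda$ with a pencil of hyperplanes, and so defines cross-ratios on $\Lambda$. If $\deg D'=n-2$, the points $E(D'+x)$ form a smooth oval in $\P(V/E(D'))$. By theorem \ref{the:segre}, its projections from two points differ by a similarity $g_x$. So the absolute values of cross-ratios do not change when one point of $D$ is moved. They are thus independent of $D$. We use one $D$ to identify $\Lambda$ with $\P_1(\bk)$.

Choose lifts $\xi(x)$, and put $\Phi(X)=|\xi(X)|/\Delta_B(X)$ for tuples of $n+1$ distinct points. The equality of the absolute cross-ratios reads
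$$\frac{\Phi(D,b,x)}{\Phi(D,b,y)}=\frac{\Phi(D,b',x)}{\Phi(D,b',y)}.$$
So $\Phi(Y,x)/\Phi(Y,y)$ does not depend on the $n$-tuple $Y$. It has the form $\phi(x)/\phi(y)$, where $\phi$ takes values in $q^\Z$. After rescaling the lifts, $\Phi$ is constant.

Conversely, assume \eqref{eq:vandermonde}. For tuples of length at most $n+1$, we claim that
\begin{equation}\label{eq:asymp}
\|\xi(X)\|\asymp\Delta_B(X),
\end{equation}
where $\asymp$ means equality up to bounded factors. Indeed, fix $2n+2$ points. At least $n+1$ of them lie at a definite distance from $X$. Their images form one of finitely many bases, in which \eqref{eq:vandermonde} gives the absolute values of the coordinates of $\xi(X)$.

For distinct points, the distance between the spans of $(X,x)$ and $(X,y)$ in the Grassmannian is comparable to
$$\frac{\|\xi(X)\|\,\|\xi(X,x,y)\|}{\|\xi(X,x)\|\,\|\xi(X,y)\|}\asymp\delta_B(x,y),$$
when $X$ has length at most $n-1$. So the span extends continuously to all divisors, and the first two conditions of the definition hold. If $D$ consists of $n-1$ distinct points, the map $x\mapsto E(D+x)$ preserves absolute cross-ratios. In suitable coordinates it is a similarity of $\bk$, so it is onto the pencil. The case of any $D$ follows by compactness.
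\end{proof}

\subsection{The Hitchin representations}

The stabilizer of a Frenet curve preserves absolute cross-ratios, so it acts on $\T$, with open vertex stabilizers.

\begin{definition}
The set $\Hit(F,V)$ consists of the representations $F\to\PGL(V)$ which preserve a Frenet curve and act freely, with finite quotient, on its tree.
\end{definition}

These representations are discrete and faithful. The Veronese curve satisfies \eqref{eq:vandermonde}, so the free cocompact lattices of $\PGL(2,\bk)$ give examples. For $n=2$, theorem \ref{the:class} says that $\Hit(F,V)=\Div(F,V)$, which is the analogue of the theorem of Choi and Goldman.

\begin{theorem}\label{the:hitchin}
The set $\Hit(F,V)$ is open in $\mathrm{Hom}(F,\PGL(V))$, and it contains every irreducible representation in its closure.
\end{theorem}

\begin{proof}
\emph{The norms.} Given an edge $(B,B')$, put $e(x)=\frac12$ if it is directed towards $x$, and $e(x)=-\frac12$ otherwise. Then
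$$\delta_{B'}(x,y)=q^{e(x)+e(y)}\delta_B(x,y).$$
The lifts $\xi_B$ of a Frenet curve which satisfy \eqref{eq:vandermonde} at $B$ are unique up to units and a common scalar. Up to a constant, $|\xi_{B'}(x)/\xi_B(x)|=q^{ne(x)}$. Define on $\bigwedge^mV$
$$N_B(\omega)=\sup_Y\frac{|\omega\wedge\xi_B(Y)|}{\Delta_B(Y)},$$
where $Y$ runs over tuples of $n+1-m$ distinct points. By \eqref{eq:asymp} this is a norm, and the family is equivariant up to scalars.

From $B$ to $B'$, the term indexed by $Y$ is multiplied by a constant times $q^{m\sum_{y\in Y}e(y)}$. This factor is smallest when $e=-\frac12$ on $Y$. Suppose that the edge is directed towards all points of an $m$-tuple $X$ of distinct points, and take $\omega=\xi(X)$. The term at $B'$ is proportional to $\prod_{x\in X,\,y\in Y}\delta_{B'}(x,y)$, so it is largest for these same $Y$. Hence \eqref{eq:monotone} holds for $u=\xi(X)$.

\emph{Openness.} Apply section \ref{ssec:shadows} to all the exterior powers, and choose shadows $\tilde\xi(x)$ of the $\xi(x)$. We claim that there are constants $1=C_1\leq\cdots\leq C_{n+1}$, independent of $\eps$, such that for small $\eps$
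$$g_B^{-1}\tilde\xi(X)\in D_B(\xi(X),C_m\eps)$$
for all vertices $B$ and all $m$-tuples $X$ of distinct points. We argue by induction on $m$, the case $m=1$ being the definition of a shadow.

Suppose first that $X$ occupies several directions at $B$. Split it into the part $X_1$ lying in one of them and the rest $X_2$. Then $\Delta_B(X)=\Delta_B(X_1)\Delta_B(X_2)$. By \eqref{eq:asymp}, the norm of $\xi(X)$ is comparable to the product of the norms of $\xi(X_1)$ and $\xi(X_2)$. So the relative error on $\xi(X)$ is at most a constant times the larger relative error on these two factors. The constant is uniform, as there are finitely many orbits of vertices. If $X$ occupies a single direction at $B$, we follow it to the first vertex where $X$ splits, and come back by \eqref{eq:nested}. This proves the claim.

All the $g_B$ have determinant of absolute value $1$. So, if $C_{n+1}\eps<1$, the map $\tilde\xi$ satisfies \eqref{eq:vandermonde} and defines a Frenet curve. In particular $x\mapsto[\tilde\xi(x)]$ is continuous for every choice of shadows. Changing one shadow therefore does not change this map, and it is equivariant. The action on $\T$ is the same as before, so $\tilde\rho\in\Hit(F,V)$.

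\emph{Limits.} Let $\rho_i\in\Hit(F,V)$ converge to an irreducible $\rho$. If $\gamma$ has translation length $l$ on the tree of $\rho_i$, the formula for $\xi_{B'}/\xi_B$ shows that its eigenvalues at the two ends of its axis have a ratio of absolute value $q^{nl}$. By lemma \ref{lem:finite}, we may assume that the action on $\T$ is independent of $i$.

Normalize the lifts $\xi_i$ at a common vertex. Choose $h_i\in\GL(V)$ so that $h_i\xi_i$ sends $n+1$ given points to a given basis. By Cramer's rule, the coordinates of $h_i\xi_i(x)$ have absolute values independent of $i$. Their limits along a non-principal ultrafilter define a map satisfying \eqref{eq:vandermonde}. Any $n+2$ points of this curve form a projective frame. So $h_i\rho_ih_i^{-1}$ converges to some $\rho'\in\Hit(F,V)$. As before, the normalized $h_i$ converge to a non-zero $h$ intertwining $\rho$ and $\rho'$ projectively. Its kernel is $\rho$-invariant, so $h$ is invertible and $\rho\in\Hit(F,V)$.
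\end{proof}

\section*{Conclusion}

We end with three questions which our arguments do not reach.

The first is the residual characteristic $2$. The parity argument of section \ref{sec:ovals} fails there, and finite planes of even order contain ovals which are not conics. Can such ovals appear as reductions of the boundary of a divisible convex set?

The second is to go beyond round sets. Our bound on the dimension uses both strict convexity and the $C^1$ condition, and we say nothing about divisible sets containing triangles.

The third concerns coordinates. For $n=2$ and $g=\rk F$, the conjugacy classes in $\Div(F,V)$ depend on $8g-8$ parameters. This is also the number of parameters of a Mumford curve of genus $g$ together with a cubic differential. Is there a natural correspondence between the two, as there is for real convex projective surfaces?

\section*{Annex: Proof of fact \ref{fact:tree}}

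Let $a,b,c$ be distinct points of $\Lambda$. Their triple ratio is a unit. So we can scale their lifts and their tangent forms to make the six numbers $\ell_a(b),\ell_b(a),\dots$ units. The three forms are then unique up to units and a common scalar. Let $L(a,b,c)$ be the $\OO$-module spanned by the vectors $u$ above $\Lambda$ such that
$$\max(|\ell_a(u)|,|\ell_b(u)|,|\ell_c(u)|)=1.$$
Its homothety class is defined without any chart. We show that it is the class of $L_B$, where $B$ is the median of $a,b,c$ in the tree of an arbitrary chart.

After permuting the points and centring the chart, we may assume that $a=0$, that $\|b\|=r$, and that either $c=\infty$ or $\|c\|=\|c-b\|=R\geq r$. The median is the ball of radius $r$ around $0$. The normalized forms are $\ell_a$ and $\ell_b$ divided by a scalar of absolute value $r^2$, and $\ell_c$ divided by a scalar of absolute value $R^2$; if $c=\infty$, the third form is $s$. The maximum of their absolute values is $\max(1,\|w\|^2/r^2)$ at $\hat w$, and $r^{-2}$ at $(0,0,1)$.

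So all the generators lie in $L_B=\{|s|\leq1,\ \|v\|\leq r,\ |t|\leq r^2\}$. They include $(1,0,0)$, the vectors $(0,0,t)$ with $|t|=r^2$, and the $\hat w$ with $\|w\|\leq r$. These span $L_B$. The maximum above is unchanged if $0$ is replaced by another point of $B$, so $L_B$ does not depend on the centre.

A lattice in this class with $s(L)=\OO$ determines $B$, as the set of $v$ such that $(1,v,t)\in L$ for some $t$. So two triples have the same median if and only if they define the same class. Hence the vertices and the median map do not depend on the chart.

Neither do the edges. All valences are at least $3$, so a vertex lies on the geodesic from $a$ to $b$ exactly when it is the median of $a,b,c$ for some $c$. For the same reason, a vertex lies between two others exactly when it lies on every bi-infinite geodesic through them.\qed

\end{document}
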